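\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\def\cz{\mathbb{C}}
\def\rz{\mathbb{R}}
\def\const{\mathrm{C}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\gq{\mathfrak{q}}
\def\gu{\mathfrak{u}}
\def\gv{\mathfrak{v}}
\def\gx{\mathfrak{x}}
\def\gy{\mathfrak{y}}
\def\rd{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\def\ehf{E_\mathrm{HF}(Z)}
\def\emu{E_\mathrm{M}(Z)}
\def\es{E_\mathrm{S}(Z)}

\begin{document}
\title{The M\"uller and Hartree--Fock energies of heavy atoms:\\
  a comparison without semiclassical analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Siedentop's theorem on the M\"uller energy
  $\emu$ and the Hartree--Fock energy $\ehf$ of a neutral atom, with a
  smaller remainder:
  $$0\leq \ehf-\emu\leq cZ^{\frac53-\frac1{60}}.$$
  One trial density matrix takes the place of Thomas--Fermi theory and
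  of all phase space estimates.
\end{abstract}

\section{Introduction}

\subsection{Quantum mechanics}

Let $\Gamma:=\rz^3\times\{1,2\}$, with points $x=(\gx,\sigma)$ and
$y=(\gy,\sigma')$. Integrals over $\Gamma$ include the spin sum. For
integer $Z$, the energy $\es$ of a neutral atom is the bottom of the
spectrum of
$$
\sum_{n=1}^Z\Big(-\Delta_n-\frac Z{|\gx_n|}\Big)
+\sum_{1\leq m<n\leq Z}\frac1{|\gx_m-\gx_n|}
\quad\text{in}\quad \bigwedge_{n=1}^ZL^2(\Gamma).
$$
We compare two approximations to $\es$. Both make sense for every real
$Z\geq1$.

\subsection{Functionals of the one-particle density matrix}

Let $\gamma=\sum_n\lambda_n|\varphi_n\rangle\langle\varphi_n|$ be a
nonnegative trace class operator on $L^2(\Gamma)$, with orthonormal
$\varphi_n$ and $\lambda_n>0$. Its density and kinetic energy are
$$
\rho_\gamma(\gx):=\sum_{n,\sigma}\lambda_n|\varphi_n(\gx,\sigma)|^2,
\qquad
T(\gamma):=\tr(-\Delta\gamma)=\sum_n\lambda_n\|\nabla\varphi_n\|^2.
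$$
Both are linear in $\gamma$. By Tonelli's theorem they can be computed
from any representation of $\gamma$ as a sum or integral of
nonnegative rank one operators. The admissible density matrices form
the set
$$
\cI_N:=\{\gamma\ |\ 0\leq\gamma\leq1,\ \tr\gamma\leq N,\
T(\gamma)<\infty\}.
$$
For functions $f$ on $\rz^3$ and operators $\alpha,\beta$ with square
integrable kernels we put
$$
D[f]:=\frac12\iint\frac{\overline{f(\gx)}f(\gy)}{|\gx-\gy|}
\,\rd\gx\,\rd\gy,
\qquad
X(\alpha,\beta):=\frac12\iint
\frac{\overline{\alpha(x,y)}\beta(x,y)}{|\gx-\gy|}\,\rd x\,\rd y,
$$
and $X[\alpha]:=X(\alpha,\alpha)$. Both quadratic forms are
nonnegative (for $D$ see Lieb and Loss
\cite[Chapter~9]{LiebLoss2001}). The reduced Hartree--Fock functional,
the Hartree--Fock functional (Lieb \cite{Lieb1981V}), and the
functional of M\"uller \cite{Muller1984} are
\begin{align*}
  \cE_\mathrm{rHF}(\gamma)&:=T(\gamma)
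  -Z\int\frac{\rho_\gamma(\gx)}{|\gx|}\,\rd\gx+D[\rho_\gamma],\\
  \cE_\mathrm{HF}(\gamma)&:=\cE_\mathrm{rHF}(\gamma)-X[\gamma],\\
  \cE_\mathrm{M}(\gamma)&:=\cE_\mathrm{rHF}(\gamma)-X[\gamma^{\frac12}].
\end{align*}
By Hardy's inequality all terms are finite on $\cI_Z$. We write $\ehf$
and $\emu$ for the infima of the last two functionals over $\cI_Z$.

The mathematical theory of $\cE_\mathrm{M}$ is due to Frank et al.\
\cite{Franketal2007}. Siedentop \cite[Satz~1]{Siedentop2009} (see also
\cite{Siedentop2014}) proved
\begin{equation}
  \label{eq:old}
  \emu\leq\ehf\leq\emu+cZ^{\frac53-\frac1{140}},\qquad Z\geq1,
\end{equation}
and recently used this to treat the functional of Cs\'anyi and Arias
\cite{Siedentop2026}. The proof in \cite{Siedentop2009} compares a
M\"uller minimizer with the semiclassical ground state in the
Thomas--Fermi potential. It needs the existence of that minimizer, a
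virial theorem, the Thomas--Fermi asymptotics of the energy, a
semiclassical lower bound with remainder, and a phase space estimate
based on the Sommerfeld solution. We use none of these, and obtain the
following statement, which contains \eqref{eq:old}.

\begin{theorem}
  \label{t1}
  With a constant $c$ independent of $Z\geq1$,
  $$\emu\leq\ehf\leq\emu+cZ^{\frac53-\frac1{60}}.$$
\end{theorem}

As in \cite{Siedentop2009}, Bach's result $\ehf=\es+o(Z^{5/3})$
\cite{Bach1993} then gives $\emu=\es+o(Z^{5/3})$.

The proof applies, with the same $c$, if $\cI_Z$ is replaced by
$\cI_N$ with $N\leq Z$. It also applies to molecules of total nuclear
charge $Z$, whatever the number and the positions of the nuclei,
because the two estimates of the nuclear attraction below can be made
for each nucleus separately and added.

The plan of controlling the error by the truncated density matrix
$$\tau:=\gamma(1-\gamma)$$
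goes back to Bach \cite{Bach1992}. It was carried over to the M\"uller
functional in \cite{Siedentop2009}, building on Graf and Solovej
\cite{GrafSolovej1994}. We depart from \cite{Siedentop2009} in two
places. First, we keep its factorization of
$X[\gamma^{1/2}]-X[\gamma]$ but apply Hardy's inequality to the other
factor, so that $T(\tau)$ has to be estimated instead of $\tr\tau$.
Second, we observe that $\gamma$ is the mean of the two density
matrices $\gamma\pm\tau$. Shrinking the momenta in $\gamma+\tau$ and
stretching those in $\gamma-\tau$ respects the Pauli principle, hardly
changes the density, and saves kinetic energy in proportion to
$T(\tau)$. So $T(\tau)$ is small whenever the energy of $\gamma$ is
low. The map that rescales the momenta is a variant of the attenuator
and amplifier channels of quantum optics (see De Palma et al.\
\cite{DePalmaetal2018}). The treatment of a smeared density by
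Newton's theorem is familiar from Lieb \cite[Section~V]{Lieb1981}.

\section{Rough bounds on the kinetic and exchange energies}
\label{sec:rough}

Besides $D\geq0$ we quote three classical facts. The first two are
Hardy's inequality and the inequality of Lieb and Thirring
\cite{LiebThirring1975} (for a short proof see Seiringer and Solovej
\cite{SeiringerSolovej2023}):\footnote{The letter $\const$ stands for
  positive constants that depend neither on $Z$ nor on $\gamma$ nor on
  the parameters $r$ and $t$.}
$$
\int\frac{|f(\gx)|^2}{|\gx-\gy|^2}\,\rd\gx\leq4\int|\nabla f|^2
\quad(f\in H^1(\rz^3)),
\qquad
\int\rho_\gamma^{\frac53}\leq\const\,T(\gamma)\quad(\gamma\in\cI_N).
$$
The third is Newton's theorem \cite[Chapter~9]{LiebLoss2001} in the
following form: a radial probability density $\eta$ supported in
$\{|\gx|\leq r\}$ satisfies
\begin{equation}
  \label{eq:newton}
  0\leq(\eta*|\cdot|^{-1})(\gx)\leq|\gx|^{-1},
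  \quad\text{with equality on the right for }|\gx|\geq r.
\end{equation}

Let $\alpha,\beta$ be self-adjoint Hilbert--Schmidt operators with
$T(\beta^2)<\infty$. The Schwarz inequality, followed by Hardy's
inequality in $\gx$ at fixed $y$, gives
\begin{equation}
  \label{eq:hardy}
  |X(\alpha,\beta)|
  \leq\Big(\iint|\alpha(x,y)|^2\Big)^{\frac12}
  \Big(\iint|\nabla_\gx\beta(x,y)|^2\Big)^{\frac12}
  =\sqrt{\tr(\alpha^2)\,T(\beta^2)}.
\end{equation}
Since $|\cdot|^{-5/2}$ has integral $8\pi r^{1/2}$ over the ball of
radius $r$, the inequalities of H\"older and of Lieb and Thirring give,
for $\gamma\in\cI_Z$ and $r>0$,
\begin{equation}
  \label{eq:core}
  \int_{|\gx|<r}\frac{\rho_\gamma(\gx)}{|\gx|}\,\rd\gx
  \leq(8\pi r^{\frac12})^{\frac25}\|\rho_\gamma\|_{5/3}
  \leq\const\,r^{\frac15}T(\gamma)^{\frac35}.
\end{equation}

\begin{lemma}
  \label{l1}
  If $\gamma\in\cI_Z$ and $\cE_\mathrm{M}(\gamma)\leq0$, then
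  $T(\gamma)\leq\const Z^{\frac73}$ and
  $X[\gamma^{\frac12}]\leq\const Z^{\frac53}$.
\end{lemma}
\begin{proof}
  Write $T(\gamma)=sZ^{7/3}$. By \eqref{eq:hardy},
  $X[\gamma^{1/2}]\leq\sqrt{ZT(\gamma)}=s^{1/2}Z^{5/3}$. We drop
  $D[\rho_\gamma]$ and split the attraction at $r=Z^{-1/3}$, using
  \eqref{eq:core} inside and $\int\rho_\gamma\leq Z$ outside. As
  $Z\geq1$, this yields
  $$
  0\geq\cE_\mathrm{M}(\gamma)\geq
  Z^{\frac73}\big(s-\const s^{\frac35}-1-s^{\frac12}\big).
  $$
  Hence $s\leq\const$, which is both claims.
\end{proof}
The last display also shows that $\emu$ is finite.

\section{Kinetic energy of the truncated density matrix}
\label{sec:trunc}

Fix once and for all a real radial function $g_1\in C_0^\infty(\rz^3)$
supported in the unit ball with $\int g_1^2=1$. For $r>0$ set
$g(\gx):=r^{-3/2}g_1(\gx/r)$, so that $\|\nabla g\|^2=\const r^{-2}$.
The next lemma multiplies momenta by $\kappa$ while moving positions
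by at most $r$.

\begin{lemma}
  \label{l2}
  For $\gamma\in\cI_N$ and $\kappa>0$ there is a trace class operator
  $\Phi_\kappa(\gamma)$ with
  \begin{gather*}
    0\leq\Phi_\kappa(\gamma)\leq\kappa^{-3},\qquad
    \rho_{\Phi_\kappa(\gamma)}=\rho_\gamma*g^2,\\
    T(\Phi_\kappa(\gamma))
    =\kappa^2T(\gamma)+(1-\kappa)^2\|\nabla g\|^2\tr\gamma.
  \end{gather*}
\end{lemma}
\begin{proof}
  For $\gq\in\rz^3$ let
  $$
  (K_\gq\varphi)(\gx,\sigma):=
  g((1-\kappa)\gx-\gq)\,\varphi(\kappa\gx+\gq,\sigma),
  $$
  and define, as a quadratic form,
  $$
  \Phi_\kappa(\gamma):=\int K_\gq\gamma K_\gq^*\,\rd\gq
  =\sum_n\lambda_n\int
  |K_\gq\varphi_n\rangle\langle K_\gq\varphi_n|\,\rd\gq.
  $$
  The map $\varphi\mapsto\kappa^{3/2}\varphi(\kappa\cdot+\gq)$ is
  unitary. Therefore $K_\gq K_\gq^*$ is multiplication by
  $\kappa^{-3}g((1-\kappa)\gx-\gq)^2$. Integrating
  $0\leq K_\gq\gamma K_\gq^*\leq K_\gq K_\gq^*$ over $\gq$ proves the
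  first claim.

  With $\gu:=\kappa\gx+\gq$, and the spin suppressed, we have
  \begin{align*}
    (K_\gq\varphi)(\gx)&=g(\gx-\gu)\varphi(\gu),\\
    \nabla(K_\gq\varphi)(\gx)&=\kappa\,g(\gx-\gu)(\nabla\varphi)(\gu)
    +(1-\kappa)(\nabla g)(\gx-\gu)\varphi(\gu).
  \end{align*}
  At fixed $\gx$ we have $\rd\gq=\rd\gu$. So the first line gives
  $\int|K_\gq\varphi|^2\rd\gq=|\varphi|^2*g^2$, and the second gives
  \begin{align*}
    \int\|\nabla K_\gq\varphi\|^2\rd\gq
    &=\iint\big|\kappa\,g(\gv)\nabla\varphi(\gu)
    +(1-\kappa)\nabla g(\gv)\varphi(\gu)\big|^2\rd\gu\,\rd\gv\\
    &=\kappa^2\|\nabla\varphi\|^2
    +(1-\kappa)^2\|\nabla g\|^2\|\varphi\|^2,
  \end{align*}
  the mixed term vanishing because $\int g\nabla g=0$. Take
  $\varphi=\varphi_n$ and sum with the weights $\lambda_n$. This gives
  the other two claims, and in particular
  $\tr\Phi_\kappa(\gamma)=\tr\gamma$.
\end{proof}

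\begin{lemma}
  \label{l3}
  If $\gamma\in\cI_Z$ and $\cE_\mathrm{M}(\gamma)\leq\ehf$, then
  $\tau=\gamma(1-\gamma)$ satisfies
  $$T(\tau)\leq\const Z^{\frac73-\frac1{30}}.$$
\end{lemma}
\begin{proof}
  Lemma~\ref{l1} applies, since $\ehf\leq\cE_\mathrm{HF}(0)=0$. The
  operators
  $$
  \gamma_+:=\gamma+\tau=1-(1-\gamma)^2,\qquad
  \gamma_-:=\gamma-\tau=\gamma^2
  $$
  lie between $0$ and $1$ and add up to $2\gamma$, so they belong to
  $\cI_{2Z}$. Let $r:=Z^{-2/3}$, $0<t\leq\frac12$, and
  $\kappa_\pm:=(1\pm t)^{-1/3}$. Our trial state is
  $$
  \tilde\gamma:=\tfrac12\Phi_{\kappa_+}(\gamma_+)
  +\tfrac12\Phi_{\kappa_-}(\gamma_-).
  $$
  By Lemma~\ref{l2} it has finite kinetic energy,
  $0\leq\tilde\gamma\leq\frac12(1+t)+\frac12(1-t)=1$, and
  $\rho_{\tilde\gamma}=\rho_\gamma*g^2$. Thus $\tilde\gamma\in\cI_Z$.

  Taylor's formula gives $\kappa_\pm^2\leq1\mp\frac23t+\const t^2$ and
  $|1-\kappa_\pm|\leq\const t$. As $T(\gamma_\pm)=T(\gamma)\pm T(\tau)$,
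  Lemmas \ref{l2} and \ref{l1} yield
  \begin{equation}
    \label{eq:kin}
    \begin{split}
      T(\tilde\gamma)
      &\leq T(\gamma)-\tfrac23t\,T(\tau)
      +\const t^2\big(T(\gamma)+Zr^{-2}\big)\\
      &\leq T(\gamma)-\tfrac23t\,T(\tau)+\const t^2Z^{\frac73}.
    \end{split}
  \end{equation}
  Next we use \eqref{eq:newton} with $\eta=g^2$. Applied twice, it
  gives $g^2*g^2*|\cdot|^{-1}\leq|\cdot|^{-1}$, whence
  $D[\rho_{\tilde\gamma}]\leq D[\rho_\gamma]$. Together with
  \eqref{eq:core} and Lemma~\ref{l1} it also bounds the loss of
  attraction:
  \begin{equation}
    \label{eq:pot}
    Z\int\frac{\rho_\gamma-\rho_{\tilde\gamma}}{|\gx|}\,\rd\gx
    \leq Z\int_{|\gx|<r}\frac{\rho_\gamma}{|\gx|}\,\rd\gx
    \leq\const Z^{1-\frac2{15}+\frac75}
    =\const Z^{\frac73-\frac1{15}}.
  \end{equation}
  On the other hand, the hypothesis and $X[\tilde\gamma]\geq0$ imply
  $$
  \cE_\mathrm{rHF}(\gamma)-X[\gamma^{\frac12}]
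  \leq\ehf\leq\cE_\mathrm{HF}(\tilde\gamma)
  \leq\cE_\mathrm{rHF}(\tilde\gamma).
  $$
  Inserting \eqref{eq:kin}, \eqref{eq:pot}, and
  $D[\rho_{\tilde\gamma}]\leq D[\rho_\gamma]$ on the right, we find
  $$
  \tfrac23t\,T(\tau)\leq X[\gamma^{\frac12}]
  +\const\big(t^2+Z^{-\frac1{15}}\big)Z^{\frac73}.
  $$
  By Lemma~\ref{l1}, $X[\gamma^{1/2}]\leq\const Z^{5/3}\leq\const
  Z^{7/3-1/15}$. The choice $t=\frac12Z^{-1/30}$ finishes the proof.
\end{proof}

\section{Comparison of the two energies: the exchange terms}
\label{sec:exchange}

The lower bound in the following lemma is known (see
\cite{Siedentop2026}). The upper bound is the variant of
\cite[Lemma~4]{Siedentop2009} announced in the introduction. We prove
both.

\begin{lemma}
  \label{l4}
  Every $\gamma\in\cI_Z$ satisfies, with $\tau=\gamma(1-\gamma)$,
  $$
  0\leq\cE_\mathrm{HF}(\gamma)-\cE_\mathrm{M}(\gamma)
  \leq2\sqrt{Z\,T(\tau)}.
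  $$
\end{lemma}
\begin{proof}
  The quantity in the middle is $X[\gamma^{1/2}]-X[\gamma]$. With
  $f_{mn}(\gx):=\sum_\sigma\varphi_m(x)\overline{\varphi_n(x)}$ we have
  $$
  X[\gamma^{\frac12}]-X[\gamma]
  =\sum_{m,n}\big(\sqrt{\lambda_m\lambda_n}-\lambda_m\lambda_n\big)
  D[f_{mn}]\geq0.
  $$
  For finite rank this is the expansion of the two kernels, and
  \eqref{eq:hardy} allows the passage to infinite rank.

  For $0\leq\lambda\leq1$ we have $(\sqrt\lambda+\lambda)^2\leq4\lambda$
  and $(\sqrt\lambda-\lambda)^2\leq\lambda(1-\lambda)$. So
  \eqref{eq:hardy} gives
  $$
  X[\gamma^{\frac12}]-X[\gamma]
  =\operatorname{Re}X(\gamma^{\frac12}+\gamma,\gamma^{\frac12}-\gamma)
  \leq\sqrt{4\tr(\gamma)\,T(\tau)},
  $$
  and $\tr\gamma\leq Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
  The first inequality of Lemma~\ref{l4} gives $\emu\leq\ehf$. Now let
  $\gamma\in\cI_Z$. If $\cE_\mathrm{M}(\gamma)\leq\ehf$, then Lemmas
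  \ref{l4} and \ref{l3} give
  $$
  \ehf\leq\cE_\mathrm{HF}(\gamma)
  \leq\cE_\mathrm{M}(\gamma)+2\sqrt{Z\,T(\tau)}
  \leq\cE_\mathrm{M}(\gamma)+cZ^{\frac53-\frac1{60}}.
  $$
  For all other $\gamma$ the inequality between the outer terms is
  trivial. Taking the infimum over $\gamma$ proves the theorem.
\end{proof}

\end{document}
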